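# The exact range of the Marcinkiewicz multiplier theorem on conic domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Y. Xu gave a Marcinkiewicz multiplier theorem for orthogonal expansions that admit an addition formula and satisfy a maximal inequality, and applied it to conic domains. We show that the addition formula alone suffices, and that it yields a stronger theorem of Hörmander type. On the conic surface and the solid cone we then determine all pairs $(k,p)$ for which the Marcinkiewicz theorem of order $k$ holds on $L^p$. The result covers weights for which the expansion is not the spectral decomposition of the usual differential operator, including surface measure on the cone.

## 1. Results

### Setting

Let $(\Omega,w)$ be a probability space with $L^2(w)=\bigoplus_{n\ge0}\mathcal V_n$, where $\mathcal V_0$ consists of the constants. Let $\operatorname{proj}_n$ be the projection onto $\mathcal V_n$, with kernel $P_n(x,y)$. For a bounded sequence $F$ and an integer $k\ge1$, put
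$$T_F=\sum_n F_n\operatorname{proj}_n,\qquad \|F\|_{M_k}=\sup_n|F_n|+\sup_{j\ge0}2^{j(k-1)}\sum_{2^j<n\le 2^{j+1}}|\triangle^kF_n|,$$
where $\triangle F_n=F_n-F_{n+1}$. Throughout, $1<p<\infty$ and $e_p=|1/p-1/2|$. We say that **M$(k,p)$ holds** if $\|T_F\|_{p\to p}\lesssim\|F\|_{M_k}$ for all $F$.

Fix $0\le\psi\in C_c^\infty(\frac12,2)$ with $\sum_N\psi(u/N)^3=1$ for $u\ge1$. Here and below $N$ runs over $1,2,4,\dots$. The discrete Hörmander norm is defined by
$$\widehat F_N(\tau)=\frac1{2\pi}\sum_n\psi(n/N)F_ne^{-in\tau},$$
$$\|F\|_{H^s}=|F_0|+\sup_N\Big(\frac1N\int_{-\pi}^{\pi}|\widehat F_N(\tau)|^2(1+N|\tau|)^{2s}d\tau\Big)^{1/2}.$$
Let $s>\frac12$. Then this norm dominates $\sup_n|F_n|$. If $F_n=f(n)$, Poisson summation and Cauchy–Schwarz bound it by a multiple of the usual norm $|f(0)|+\sup_N\|\psi f(N\cdot)\|_{H^s(\mathbb R)}$. In particular, the multipliers of the Riesz means
$$S^\delta_\ell=\sum_{n<\ell}(1-n/\ell)^\delta\operatorname{proj}_n,\qquad \ell=1,2,\dots,$$
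have uniformly bounded $H^s$ norms when $\frac12<s<\delta+\frac12$.

Let $Z_n^{(\alpha,\alpha')}(v)=p_n(1)p_n(v)$, where the polynomials $p_n$ are orthonormal for the probability measure proportional to $(1-v)^\alpha(1+v)^{\alpha'}dv$. An **addition formula** is an identity
$$P_n(x,y)=\mathbb E\,Z_n^{(\alpha,\alpha')}(\zeta_{x,y}),\qquad n\ge0,\quad \alpha\ge\alpha'\ge-\tfrac12,\tag{1}$$
where $\zeta_{x,y}$ is a random variable in $[-1,1]$ that depends measurably on $x,y$. This is the hypothesis of [15] in probabilistic notation.

The **conic domains** are the following subsets of $\mathbb R^d\times\mathbb R$, with $\mathcal V_n$ the orthogonal polynomials of degree $n$. In both cases $\gamma\ge-\frac12$, and the weights are normalized.

* The surface $\{|\mathbf x|=t\le1\}$, $d\ge2$, with weight $t^\beta(1-t)^\gamma$, $\beta\ge-1$. Put
$$D=\max\{2d+2\beta,\ d+2\gamma+1\}.$$
* The solid cone $\{|\mathbf x|\le t\le1\}$, $d\ge1$, with weight $t^\beta(1-t)^\gamma(t^2-|\mathbf x|^2)^{\mu-1/2}$, $\beta,\mu\ge0$. Put
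$$D=\max\{2d+2\beta+4\mu,\ d+2\mu+2\gamma+2\}.$$

These are the parameter ranges of the addition formulas in [14].

### Previous results

The main theorem of Xu [15], which follows Bonami and Clerc [1], asserts M$(k,p)$ for all $p$ when $k\ge\lfloor\alpha+\frac32\rfloor$. It assumes (1), a doubling metric, and pointwise domination of the maximal Cesàro operator by the Hardy–Littlewood maximal function ("Assertion 1"). It is applied to the surface with $\beta=-1$, with stated order $k\ge\lfloor d+\gamma\rfloor$, and to the solid cone with $\beta=0$, with stated order $k\ge\lfloor d+\gamma+2\mu\rfloor$.

For these two values of $\beta$, the $\mathcal V_n$ are eigenspaces of a differential operator, and Hanrahan and Kosz [8] proved sharp heat kernel bounds. By Duong, Ouhabaz and Sikora [6], Gaussian bounds give a multiplier theorem under an $L^\infty$-Sobolev condition of order greater than half the doubling dimension. For other $\beta$ this differential operator is not available [14].

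On the sphere, and on weighted spheres, balls and simplices, sharp $L^p$ results for Cesàro means are due to Sogge [10] and Dai and Xu [4]. The latter include the triangle, which is the solid cone with $d=1$, $\beta=0$. I know of no sharp multiplier theorem for conic domains in general.

### New results

**Theorem 1.** Assume only (1). Then $\|T_F\|_{p\to p}\lesssim\|F\|_{H^s}$ for $s>\frac12+(2\alpha+1)e_p$. Consequently M$(k,p)$ holds if $k>1+(2\alpha+1)e_p$. In particular, it holds for every $p$ if $k\ge\alpha+\frac32>1$.

**Theorem 2.** On each conic domain above, the following statements hold.

**(a)** $\|T_F\|_{p\to p}\lesssim\|F\|_{H^s}$ whenever
$$s>\max\Big\{De_p,\ \tfrac12+\tfrac{D-1}2e_p\Big\}.$$

**(b)** For $k\ge2$,
$$\mathrm M(k,p)\text{ holds}\iff\Big|\frac1p-\frac12\Big|<\frac{2k-1}{2D}.$$
M$(1,p)$ holds only for $p=2$. Thus M$(k,p)$ holds for all $p$ if and only if $k\ge(D+1)/2$.

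**(c)** Let $e_p\ge1/(D+1)$, so that the maximum in (a) equals $De_p$. Then the estimate in (a) fails for $s<De_p$. The Riesz means of order $\delta\ge0$ are uniformly bounded on $L^p$ if and only if $\delta>De_p-\frac12$.

For the weights of [15], the exact condition for validity at all $p$ is as follows.

| Domain | Stated in [15] | Necessary and sufficient |
|---|---|---|
| Surface | $k\ge\lfloor d+\gamma\rfloor$ | $k\ge\max\{d-\frac12,\ \gamma+\frac{d+2}2\}$ |
| Solid cone | $k\ge\lfloor d+\gamma+2\mu\rfloor$ | $k\ge\max\{d+2\mu+\frac12,\ \mu+\gamma+\frac{d+3}2\}$ |

The gain is unbounded as $d$ and $\gamma$ grow. For example, on the surface with $d=10$, $\gamma=4$, the order drops from $14$ to $10$.

For some parameters the orders printed in [15] are too small. On the surface with $d=2$, $\gamma=\frac12$, they allow $k=2$, but M$(2,p)$ holds only for $\frac87<p<8$. The integer part in the general theorem must therefore be replaced by rounding up.

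The last assertion of Theorem 1 is optimal for every $\alpha\ge0$. Indeed, the surface with $d=2$, $\gamma=-\frac12$, $\beta=\alpha-1$ satisfies (1) and has $D=2\alpha+2$. We do not claim that (a) is sharp for $e_p<1/(D+1)$.

**Method.** We use semigroup maximal functions in place of a metric, an idea used for $h$-harmonics in [3]. Theorem 2 uses Tomas's restriction argument [12] and the Fefferman–Stein localization argument, in a weighted form as in Christ [2]. There are two new ingredients. The first is a dispersive estimate, proved by deforming contours in the addition formula. The second is a decomposition in the angular frequency, which replaces finite propagation speed.

Implicit constants depend only on fixed parameters and cutoffs.

## 2. Proof of Theorem 1

### 2.1. Preliminaries

First we show that
$$\|F\|_{H^s}\lesssim\|F\|_{M_k}\qquad(s<k-\tfrac12).\tag{2}$$
Let $\|F\|_{M_k}=1$. For $1\le i<k$ we have $|\triangle^iF_n|\lesssim(n+1)^{-i}$. This follows by downward induction, summing $\triangle^{i+1}F$ from $n$ to $\infty$; the limit of $\triangle^iF_n$ is zero because $F$ is bounded. The Leibniz rule gives $\sum_n|\triangle^k(\psi(n/N)F_n)|\lesssim N^{1-k}$. Summation by parts gives $|\widehat F_N(\tau)|\lesssim N(1+N|\tau|)^{-k}$, and (2) follows.

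For $\kappa>0$, let $u_\kappa$ denote a random variable on $[-1,1]$ with density proportional to $(1-u^2)^{\kappa-1}$. Let $u_0=\pm1$ with equal probabilities. Then $\mathbb P(1-u_\kappa^2\le h)\lesssim h^\kappa$ for all $h>0$.

Write $Z_n^\kappa=Z_n^{(\kappa-1/2,\kappa-1/2)}$. We use the following classical facts (see [5], and [15, §2.3] for (3) and (4)). The squared norm of $Z_n^{(\alpha,\alpha')}$ is $Z_n^{(\alpha,\alpha')}(1)$, which is asymptotic to a positive multiple of $n^{2\alpha+1}$. Also $|Z_n^\kappa|\le Z_n^\kappa(1)$, and
$$Z_n^{(\alpha,\alpha')}(2v^2-1)=\mathbb E\,Z_{2n}^{\alpha+\alpha'+1}(v\,u_{\alpha'+1/2}),\tag{3}$$
$$\Pi^\kappa_z(v):=\sum_ne^{-zn}Z_n^\kappa(v)=\frac{1-e^{-2z}}{(1-2ve^{-z}+e^{-2z})^{\kappa+1}},\qquad\operatorname{Re}z>0.\tag{4}$$
For $0<z\le\pi$ and $0\le\phi\le\pi$, this gives $\Pi_z^\kappa(\cos\phi)\approx z(z+\phi)^{-2\kappa-2}$.

**Lemma 3.** Fix $\kappa\ge0$, $\chi\in C_c^\infty(0,\infty)$ and an integer $J\ge1$. If $N\ge1$ and $2|\tau|\le\phi\le\pi$, then
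$$\Big|\sum_ne^{in\tau}\chi(n/N)Z_n^\kappa(\cos\phi)\Big|\lesssim N^{2\kappa+1}(1+N\phi)^{-J}.$$

*Proof.* The bound is trivial if $N\phi\le1$, so assume $N\phi>1$. By (4), $f(\sigma)=\Pi^\kappa_{-i\sigma}(\cos\phi)$ continues holomorphically to $|\sigma|<\phi$. It is $O(\phi^{-2\kappa-1})$ on $|\sigma|\le3\phi/4$. The series shows that it is $O(N^{2\kappa+1})$ on the line $\operatorname{Im}\sigma=1/N$.

Write $\chi(u)e^u=\int h(v)e^{iuv}dv$. Then $h$ is a Schwartz function whose moments all vanish, and our sum equals
$$\int h(v)f\big(\tau+(v+i)/N\big)\,dv.$$
We may therefore subtract from $f$ its Taylor polynomial of degree $J-1$ at $\tau$. The remainder is $O\big(N^{2\kappa+1}(|v+i|/N\phi)^J\big)$. This follows from Cauchy's estimates on the disc $|\sigma-\tau|\le\phi/4$, together with the bound on the line when $|v+i|>N\phi/8$. Integrating in $v$ finishes the proof. ∎

### 2.2. Reduction to pieces

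Assume (1), and put $\Lambda=\alpha+\alpha'+1$ and $\mathcal P_z=\sum_ne^{-zn}\operatorname{proj}_n$. For a function $G$ on $[-1,1]$ set
$$G^\flat(\cos\vartheta)=\mathbb E\,G\big(u_{\alpha'+1/2}\cos(\vartheta/2)\big).$$
By (3) and parity, the kernel of $\mathcal P_\epsilon$, $\epsilon>0$, is $\mathbb E\,\Theta_\epsilon(\zeta_{x,y})$, where $\Theta_\epsilon=(\Pi^\Lambda_{\epsilon/2})^\flat>0$. So $(\mathcal P_\epsilon)$ is a symmetric Markov semigroup.

By Stein [11, Chapters III–IV], the maximal operator $\mathcal P^*f=\sup_\epsilon\mathcal P_\epsilon|f|$ is bounded on $L^p$. So are the multipliers $n\int_0^\infty e^{-n\epsilon}h(\epsilon)d\epsilon$, uniformly for $|h|\le1$. By Khintchine's inequality, the operators $Q_N=\mathcal P_{1/N}-\mathcal P_{2/N}$ therefore satisfy
$$\|(Q_Nf)_N\|_{L^p(\ell^2)}\lesssim\|f\|_p.\tag{5}$$

Fix $\chi(u)=\psi(u)^2/(e^{-u}-e^{-2u})^2$. For $1\le R\le\pi N$ put $r=R/N$. An **$(N,R)$-piece** is an operator with multiplier $\chi(n/N)\check B(n)$, where
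$$\check B(n)=\int_{-r}^rB(\tau)e^{in\tau}d\tau,\qquad\|B\|_2^2\le N.$$
Note that $\sum_n|\check B(n)|^2\le2\pi N$ and $\|B\|_1\le\sqrt{2R}$.

Let $(*_{p,\sigma})$ be the statement that, for every $R$ and every family of $(N,R)$-pieces $T_N$,
$$\|(T_Nf_N)_N\|_{L^p(\ell^2)}\lesssim R^\sigma\|(f_N)_N\|_{L^p(\ell^2)}.$$
The statement $(*_{2,1/2})$ is true, and these statements can be interpolated.

**Lemma 4.** If $(*_{p,\sigma})$ holds and $s>\sigma\ge\frac12$, then $T_F$ has norm $\lesssim\|F\|_{H^s}$ on $L^p$ and on $L^{p'}$.

*Proof.* Split $\widehat F_N$ over the sets $N|\tau|\le\pi$ and $R/2<N|\tau|\le R$, for $R=2\pi,4\pi,\dots,\pi N$. Since $\sum_N\psi(n/N)^3=1$ for $n\ge1$, this gives
$$T_F=F_0\operatorname{proj}_0+c_s\|F\|_{H^s}\sum_{R=\pi,2\pi,4\pi,\dots}R^{-s}\sum_{N\ge R/\pi}Q_NT_{N,R}Q_N,$$
where each $T_{N,R}$ is an $(N,R)$-piece. Pair with a function in $L^{p'}$, and apply $(*_{p,\sigma})$ and (5). The bound on $L^{p'}$ follows by duality. ∎

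We will use a standard duality principle. Suppose that $p>2$ and that operators $T_i$ satisfy
$$\int|T_if|^2g\,dw\le K^2\int|f|^2\,\mathcal Mg\,dw\qquad(g\ge0),\tag{6}$$
with one operator $\mathcal M$ bounded on $L^{(p/2)'}$. Then $(f_i)\mapsto(T_if_i)$ has norm $\lesssim K$ on $L^p(\ell^2)$. To see this, sum (6) over $i$ and apply Hölder's inequality.

The **profile** of an $(N,R)$-piece is
$$G=\sum_l\chi\big(l/(2N)\big)\check B(l/2)Z_l^\Lambda.$$
The trivial bound gives the first estimate below, and Lemma 3 gives the second:
$$|G|\lesssim R^{1/2}N^{2\Lambda+1},\qquad |G(\cos\phi)|\lesssim\Pi^\Lambda_{1/(2N)}(\cos\phi)\quad(r\le\phi\le\pi).\tag{7}$$
In the second estimate the factor $\|B\|_1$ is absorbed because $N\phi\ge R$.

### 2.3. Conclusion

By (3) and parity, a piece $T$ has kernel $\mathbb E\,G^\flat(\zeta_{x,y})$, where
$$G^\flat=\sum_n\chi(n/N)\check B(n)Z_n^{(\alpha,\alpha')}.$$
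Let $\varpi$ be the Jacobi probability measure. Then $\int|G^\flat|^2d\varpi\lesssim N^{2\alpha+2}$.

For $\vartheta\ge2r$, (7) gives $|G^\flat(\cos\vartheta)|\lesssim\Theta_{1/N}(\cos\vartheta)$. For $\vartheta\le2r$, restricting the expectation to the event $1-u_{\alpha'+1/2}\le r^2$ gives
$$\Theta_r(\cos\vartheta)\gtrsim r^{-2\Lambda-1}r^{2\alpha'+1}=r^{-2\alpha-2}.$$
Hence
$$\int\frac{|G^\flat|^2}{\Theta_r+\Theta_{1/N}}\,d\varpi\lesssim R^{2\alpha+2}.$$

For fixed $x$, the law of $\zeta_{x,y}$ under $dw(y)\,d\mathbb P$ is $\varpi$, because $\int P_n(x,y)dw(y)=\delta_{n0}$. Cauchy–Schwarz now gives
$$|Tf|^2\lesssim R^{2\alpha+2}(\mathcal P_r+\mathcal P_{1/N})|f|^2.$$
This implies (6) with $\mathcal M=\mathcal P^*$. So $(*_{p_1,\alpha+1})$ holds for all $2<p_1<\infty$. Interpolating with $(*_{2,1/2})$ and taking $p_1$ large gives $(*_{p,\sigma})$ for $p\ge2$ and $\sigma>\frac12+(2\alpha+1)e_p$. Lemma 4 and (2) prove Theorem 1. ∎

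## 3. Structure of the conic domains

Write $\mathbf x=t\xi$ and $t=\sin^2\theta$. Then $\Omega=[0,\pi/2]\times X$ and $w=\nu\times\varsigma$, where
$$d\nu=\mathrm{const}\cdot\sin^{2a+1}\theta\,\cos^{2\gamma+1}\theta\,d\theta.$$
The probability space $(X,\varsigma)$ and the parameters $a,\lambda$ are as follows.

* Surface: $X=\mathbb S^{d-1}$ with uniform measure, $\lambda=\frac{d-2}2$, and $a=\beta+d-1$.
* Solid cone: $X=\mathbb B^d$ with weight $(1-|\xi|^2)^{\mu-1/2}$, $\lambda=\mu+\frac{d-1}2$, and $a=\beta+2\mu+d-1$.

In both cases
$$c:=\tfrac a2-\lambda\ge0,\qquad \Lambda:=a+\gamma+1,\qquad D=\max\{2a+2,\ 2\lambda+2\gamma+3\}.$$
Let $\mathcal H_m$ be the space of orthogonal polynomials of degree $m$ on $X$. Then [14]
$$\mathcal V_n=\bigoplus_{m\le n}\varphi_{n,m}(\theta)\,\mathcal H_m,$$
where $\varphi_{n,m}$ is $t^mP_{n-m}^{(2m+a,\gamma)}(1-2t)$ normalized in $L^2(\nu)$.

### 3.1. The base

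The reproducing kernel of $\mathcal H_m$ is [5]
$$P_m^X(\xi,\eta)=\mathbb E\,Z_m^\lambda(\cos\Phi),\qquad\Phi\in[0,\pi].\tag{8}$$
On the sphere, $\cos\Phi=\langle\xi,\eta\rangle$. On the ball, $\cos\Phi=\langle\xi,\eta\rangle+u_\mu\xi_*\eta_*$, where $\xi_*=\sqrt{1-|\xi|^2}$.

Let $\rho$ be geodesic distance, identifying the ball with a hemisphere by $\xi\mapsto(\xi,\xi_*)$. Then $\Phi\ge\rho(\xi,\eta)$. Let $v(\xi,\epsilon)$ be the measure of the ball of radius $\epsilon$ about $\xi$. For $\epsilon\le\pi$, it is comparable to $\epsilon^{d-1}$ on the sphere and to $\epsilon^d(\xi_*+\epsilon)^{2\mu}$ on the ball. Consequently, for $K\ge1$ and $\epsilon>0$,
$$v(\xi,K\epsilon)\lesssim K^{2\lambda+1}v(\xi,\epsilon),\qquad\mathbb P(\Phi\le\epsilon)\lesssim\epsilon^{2\lambda+1}/v(\xi,\epsilon).\tag{9}$$
The second bound is nontrivial only on the ball with $\xi_*>2\epsilon$. There, $\Phi\le\epsilon$ forces $\eta_*\ge\xi_*/2$ and $(1-u_\mu)\xi_*\eta_*\le\epsilon^2$. This has probability $\lesssim(\epsilon/\xi_*)^{2\mu}$, as required.

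Let $p_\epsilon=\sum_me^{-\epsilon m}P_m^X$. We use the same symbol for the Markov operator with this kernel, acting in $\xi$. By (4), $p_\epsilon\approx1$ for $\epsilon\ge1$, and
$$p_\epsilon(\xi,\eta)\approx\epsilon^{-2\lambda-1}\,\mathbb E(1+\Phi/\epsilon)^{-2\lambda-2}\qquad(\epsilon\le1).\tag{10}$$
Thus $p_\epsilon\approx p_{\epsilon'}$ when $\epsilon\approx\epsilon'$. Summing (9) dyadically gives
$$p_\epsilon(\xi,\eta)\lesssim1/v(\xi,\epsilon).\tag{11}$$

### 3.2. The addition formula

We rederive the addition formula of [14] in the form we need. For $x=(\theta,\xi)$ and $y=(\theta',\eta)$, put
$$S=\sin\theta\sin\theta',\qquad C=\cos\theta\cos\theta',\qquad\text{so that }S+C\le1.$$
Take mutually independent random variables, also independent of $\Phi$:
$$U\sim u_{a/2},\qquad V\sim u_{\gamma+1/2},\qquad Y\sim u_{c+1/2},$$
and $b\in[0,1]$ with density proportional to $b^{c-1}(1-b)^\lambda$. If $c=0$, set $b=0$. Define $A\in[0,1]$ and $\Psi\in[0,\pi]$ by
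$$2A^2-1=(1-b)\cos\Phi+bY,\qquad\Xi=\cos\Psi=SAU+CV.$$
We claim that
$$P_m^X(\xi,\eta)=\mathbb E\,Z_{2m}^a(AU),\qquad P_n(x,y)=\mathbb E\,Z_{2n}^\Lambda(\Xi).\tag{12}$$

For the first identity we use Xu's formula [13]
$$Z_m^\lambda(v)=\mathbb E\,Z_m^{\lambda+c}\big((1-b)v+bY\big).$$
To verify it, put $\ell(v)=1-2ve^{-z}+e^{-2z}$. The beta integral gives
$$\mathbb E_b\big((1-b)\ell(v)+b\ell(Y)\big)^{-\lambda-c-1}=\ell(v)^{-\lambda-1}\ell(Y)^{-c}.$$
Gegenbauer orthogonality gives $\mathbb E\,\ell(Y)^{-c}=1$. Now compare coefficients in (4). Combining Xu's formula with (8) and (3) proves the first identity in (12).

The second identity then follows from
$$\sum_{m\le n}\varphi_{n,m}(\theta)\varphi_{n,m}(\theta')Z_{2m}^a(v)=\mathbb E\,Z_{2n}^\Lambda(Sv+CV).$$
For integers $a\ge0$, this is (8) in degree $2n$ on the ball of dimension $2a+2$ with weight $(1-|\cdot|^2)^\gamma$, written in polar coordinates. Both sides are rational in $a$, so the identity holds for all $a\ge0$.

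By (3), (12) is an addition formula with $(\alpha,\alpha')=(\Lambda-\frac12,-\frac12)$. So Section 2 applies, with the same $\Lambda$. Since $\Xi$ is symmetrically distributed, a piece with profile $G$ has kernel $\mathbb E\,G(\Xi)$, and $\mathcal P_z$ has kernel $\mathbb E\,\Pi^\Lambda_{z/2}(\Xi)$.

**Lemma 5.** For $h,\epsilon>0$,
$$\mathbb P\big\{1-U^2+b(1-Y^2)\le h,\ \ (1-b)\Phi^2\le\epsilon^2\big\}\lesssim h^{a-\lambda}\epsilon^{2\lambda+1}p_\epsilon(\xi,\eta).$$

*Proof.* The condition on $U$ contributes a factor $h^{a/2}$. Suppose $c>0$ and fix $\Phi$. Given $b$, the condition on $Y$ has probability $\lesssim\min(1,h/b)^{c+1/2}$.

Integration over $b\le\frac12$ gives at most a constant times $h^c\mathbf 1_{\{\Phi\le2\epsilon\}}$. Integration over $b\ge\frac12$, subject to $1-b\le\epsilon^2/\Phi^2$, gives at most a constant times $h^c\min(1,\epsilon/\Phi)^{2\lambda+2}$.

The conditional probability is therefore $\lesssim h^{a/2+c}(1+\Phi/\epsilon)^{-2\lambda-2}$. This bound also holds if $c=0$. Now use $a/2+c=a-\lambda$ and (10), or $p_\epsilon\approx1$ if $\epsilon\ge1$. ∎

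## 4. A dispersive estimate

Put $J_L=\{\tau:|\tau|\le\frac12,\ L\le1+N|\tau|<2L\}$.

**Proposition 6.** Let $1\le L\le R\le\pi N$ and $r=R/N$. For $x,y\in\Omega$ put
$$\epsilon=\frac r{\sqrt{r^2+S}},\qquad W=r(r^2+S)^{a+1/2}(r^2+C)^{\gamma+1/2},\qquad\bar p_\epsilon=\sum_{j\ge0}4^{-j}p_{2^j\epsilon}.$$
Then
$$N\int_{J_L}|\mathcal P_{1/N-i\tau}(x,y)|\,d\tau\lesssim R^DL^{-(D-1)/2}\,\frac{\bar p_\epsilon(\xi,\eta)}W.\tag{13}$$
In particular, taking $R=N$, the left side is $\lesssim N^DL^{-(D-1)/2}$ for $1\le L\le N$, uniformly in $x,y$.

*Proof.* By conjugation it suffices to integrate over $\tau>0$. Put $\omega=\cos((\tau+i/N)/2)$. Then $\operatorname{Re}\omega\ge0.96$ and $\operatorname{Im}\omega<0$. By (4), with the principal branch,
$$|\mathcal P_{1/N-i\tau}(x,y)|\lesssim\frac LN\,\big|\mathbb E(\omega-\Xi)^{-\Lambda-1}\big|.$$
We distinguish two cases.

| Case | $Q$ | $\kappa$ | $D'$ |
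|---|---|---|---|
| I: $C\ge\frac14$ | $1-V^2$ | $\gamma+\frac12$ | $2a+2$ |
| II: $C<\frac14$ | $1-U^2+b(1-Y^2)$ | $a-\lambda$ | $2\lambda+2\gamma+3$ |

In both cases $D'\le D$ and $\Lambda-\kappa=(D'-1)/2>0$.

**Step 1: contour deformation.** We show that
$$\big|\mathbb E(\omega-\Xi)^{-\Lambda-1}\big|\lesssim\mathbb E\big(|\omega-\Xi|+Q\big)^{-\Lambda-1}.\tag{14}$$
Let $\delta_0=10^{-3}$. We deform integration variables $u\in[-1,1]$ to $\tilde u=u+i\delta_0(1-u^2)$. Since $|1-\tilde u^2|\approx1-u^2$ and $|d\tilde u/du|\approx1$, the modulus of the density changes by a bounded factor. A variable supported on $\pm1$ is unchanged.

It suffices to check two things: $\omega-\widetilde\Xi$ avoids $(-\infty,0]$ during the deformation, and at its end $|\omega-\widetilde\Xi|\gtrsim|\omega-\Xi|+Q$.

In Case I, deform $V$. This subtracts $i\delta_0CQ$ from $\omega-\Xi$, whose imaginary part is already negative. Both requirements follow.

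In Case II, deform $U$ and $Y$. Then $A$ becomes the principal root
$$\tilde A=\big(A^2+\tfrac i2\delta_0b(1-Y^2)\big)^{1/2}.$$
It satisfies $\operatorname{Re}\tilde A\ge A$, $\operatorname{Im}\tilde A\ge0$ and $|\tilde A-A|\le\sqrt{\delta_0}$. So $|\widetilde\Xi-\Xi|\le3\sqrt{\delta_0}$. There are two possibilities.

* If $SAU\le\frac12$, then $\operatorname{Re}(\omega-\widetilde\Xi)\ge0.96-0.75-3\sqrt{\delta_0}>0.1$. This suffices, since $|\omega-\Xi|+Q\lesssim1$.
* If $SAU>\frac12$, then $S,A,U>\frac12$. Hence
$$\operatorname{Im}\widetilde\Xi=S\big(\delta_0(1-U^2)\operatorname{Re}\tilde A+U\operatorname{Im}\tilde A\big)\gtrsim Q,\qquad|\widetilde\Xi-\Xi|\lesssim Q.$$
The first bound gives $|\omega-\widetilde\Xi|\gtrsim Q$. The second then gives $|\omega-\Xi|\lesssim|\omega-\widetilde\Xi|$.

If the two deformation parameters are replaced by arbitrary numbers in $[0,\delta_0]$, the same alternative shows that $\omega-\widetilde\Xi$ has positive real part or negative imaginary part. So Cauchy's theorem applies in each variable, and (14) follows.

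**Step 2: integration in time.** Factoring the difference of cosines gives
$$|\omega-\Xi|\approx(\tau+\Psi+1/N)\,(|\tau-2\Psi|+1/N).$$
Put $h_0=L/N^2\le r^2$. Since $\tau+1/N\approx L/N$,
$$\frac LN\int_{J_L\cap(0,\infty)}\big(|\omega-\Xi|+Q\big)^{-\Lambda-1}d\tau\lesssim(h_0+Q)^{-\Lambda}.$$
If $\Psi\ge2r$, then $\tau\le\Psi$ and $|\omega-\Xi|\gtrsim\Psi^2$. In that case the same expression is $\lesssim r^2(\Psi^2+Q)^{-\Lambda-1}$. Therefore
$$\int_{J_L}|\mathcal P_{1/N-i\tau}(x,y)|\,d\tau\lesssim\sum_{j\ge0}4^{-j}\,\mathbb E\Big[(4^jh_0+Q)^{-\Lambda}\mathbf 1_{\{\Psi\le2^{j+1}r\}}\Big].\tag{15}$$

**Step 3: a distribution estimate.** Put $r_j=2^jr$ and $\epsilon_j=2^j\epsilon$. We claim that, for all $h>0$,
$$\mathbb P\{Q\le h,\ \Psi\le2r_j\}\lesssim h^\kappa\,r\,r_j^{D'-1}\,p_{\epsilon_j}(\xi,\eta)/W.\tag{16}$$
If $\Psi\le2r_j$, then $S(1-AU)+C(1-V)\le1-\Xi\le2r_j^2$. Hence
$$1-AU\le4\epsilon_j^2,\qquad1-V\le4r_j^2/(r^2+C).$$
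Both $1-U^2$ and $1-A^2$ are at most $2(1-AU)$, and
$$1-A^2=(1-b)\sin^2(\Phi/2)+b(1-Y)/2.$$
So $1-U^2+b(1-Y^2)$ and $(1-b)\Phi^2$ are both $O(\epsilon_j^2)$.

In Case I, Lemma 5 and the independence of $V$ bound the probability by a multiple of
$$h^{\gamma+1/2}\epsilon_j^{2a+1}p_{\epsilon_j}.$$
This is (16), because $r^2+C\approx1$. In Case II they give the bound
$$h^{a-\lambda}\epsilon_j^{2\lambda+1}p_{\epsilon_j}\Big(\frac{r_j^2}{r^2+C}\Big)^{\gamma+1/2}.$$
This implies (16), because $a\ge\lambda$ and $r^2+S\lesssim1$.

Finally, decompose dyadically in $Q$. Since $\kappa<\Lambda$, (16) bounds the $j$th term of (15) by a multiple of
$$4^{-j}(4^jh_0)^{\kappa-\Lambda}\,r\,r_j^{D'-1}p_{\epsilon_j}/W=4^{-j}N^{-1}R^{D'}L^{-(D'-1)/2}p_{\epsilon_j}/W.$$
As $L\le R$, we may replace $D'$ by $D$. Summing over $j$ proves (13). ∎

## 5. Sufficiency in Theorem 2

For $M=1,2,4,\dots$, put $\psi_M(m)=\psi(m/M)$, except that $\psi_1(0)=1$. Let $\Delta_M$ act in the variable $\xi$ by multiplying $\mathcal H_m$ by $\psi_M(m)$. These operators commute with every $T_F$, and $\sum_M\Delta_M^3$ is the identity.

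By (8), Theorem 1 applies on $X$. So the operators $\sum_M\pm\Delta_M$ are uniformly bounded on $L^p$. Khintchine's inequality in two indices gives
$$\|(\Delta_Mf_N)_{M,N}\|_{L^p(\ell^2)}\lesssim\|(f_N)_N\|_{L^p(\ell^2)}.\tag{17}$$

Let $M_\nu$ and $M_X$ be the uncentered Hardy–Littlewood operators of the two doubling factors of $\Omega$. Let $p^*$ be the maximal operator of the semigroup $(p_\epsilon)$. For $q>1$, the operator
$$\mathcal M_qg=\big(M_\nu M_X(g^q)\big)^{1/q}+p^*\mathcal P^*g+M_\nu p^*g$$
is bounded on $L^{q_1}$ for $q<q_1<\infty$.

**Proposition 7.** Let $1<q<(D+1)/2$ and $\varepsilon_0>0$. Put $D_1=D+(2\lambda+1)\varepsilon_0$. For every $(N,R)$-piece $T$, every $M$ and every $g\ge0$,
$$\int|T\Delta_Mf|^2g\,dw\lesssim R^{D_1/q}\int|f|^2\,\mathcal M_qg\,dw.$$

*Proof.* **Boxes.** Divide $[0,\pi/2]$ into $\lceil\pi/r\rceil$ equal intervals $I$. Let $I^*$ be the $r$-neighbourhood of $I$ in $[0,\pi/2]$. Choose $\theta_I\in I$ and put
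$$\epsilon_I=\frac r{r+\sin\theta_I},\qquad h_I=R^{\varepsilon_0}\max(\epsilon_I,1/M).$$
For $\theta,\theta'\in I^*$, the quantities in Proposition 6 satisfy $\epsilon\approx\epsilon_I$ and $W\approx\nu(I)\approx\nu(I^*)$.

For each $I$, take a maximal $h_I$-separated subset of $X$. Partition $X$ into cells $E$, one for each point of this set, each lying within distance $h_I$ of its point. Let $E^*$ be the ball of radius $(K+1)h_I$ about that point, where the constant $K>\pi$ is chosen below.

The boxes $\mathcal B=I\times E$ partition $\Omega$. By doubling, the sets $\mathcal B^*=I^*\times E^*$ have bounded overlap. We split $T\Delta_M$ into the near part $\sum_{\mathcal B}\mathbf 1_{\mathcal B^*}T\Delta_M\mathbf 1_{\mathcal B}$ and the remaining far part.

**The near part.** We first prove the local restriction estimate
$$\|\mathbf 1_{\mathcal B^*}T\Delta_Mf\|_{2q'}^2\lesssim\big(R^{D_1}/w(\mathcal B^*)\big)^{1/q}\|f\|_2^2.\tag{18}$$
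Split the function $B$ defining $T$ into $16$ parts $B_i$, supported on intervals of length $r/8<\frac12$. Then
$$|\check B(n)|^2\le16\sum_i|\check B_i(n)|^2=\int_{-r/8}^{r/8}H(\tau)e^{in\tau}d\tau,\qquad|H|\le16N.$$
Also $\chi(n/N)^2\psi_M(m)^2\lesssim e^{-n/N}e^{-m/M}$. All the operators involved are scalar on each space $\varphi_{n,m}\mathcal H_m$. Hence
$$\|\Delta_MT^*f\|_2^2\lesssim\sum_{L\le R}|\langle\mathcal G_Lf,f\rangle|,\qquad\mathcal G_L=\int_{J_L}H(\tau)\,\mathcal P_{1/N-i\tau}\,p_{1/M}\,d\tau,$$
where $L$ runs over $1,2,4,\dots$. Clearly $\|\mathcal G_L\|_{2\to2}\lesssim L$.

For $\xi,\eta\in E^*$, (11) and (9) give
$$\int_X\bar p_\epsilon(\xi,\xi')p_{1/M}(\xi',\eta)\,d\varsigma(\xi')\lesssim\min\Big\{\frac1{v(\xi,\epsilon_I)},\frac1{v(\eta,1/M)}\Big\}\lesssim\frac{R^{(2\lambda+1)\varepsilon_0}}{\varsigma(E^*)}.$$
By Proposition 6, the kernel of $\mathcal G_L$ on $\mathcal B^*\times\mathcal B^*$ is therefore $O\big(R^{D_1}L^{-(D-1)/2}/w(\mathcal B^*)\big)$. Riesz–Thorin interpolation yields
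$$\|\mathbf 1_{\mathcal B^*}\mathcal G_L\mathbf 1_{\mathcal B^*}\|_{(2q')'\to2q'}\lesssim L^{1-\frac{D+1}{2q}}\big(R^{D_1}/w(\mathcal B^*)\big)^{1/q}.$$
The exponent of $L$ is negative. Summing over $L$ and dualizing gives (18).

By Hölder's inequality and (18),
$$\int_{\mathcal B^*}|T\Delta_M(\mathbf 1_{\mathcal B}f)|^2g\,dw\lesssim R^{D_1/q}\Big(\frac1{w(\mathcal B^*)}\int_{\mathcal B^*}g^q\,dw\Big)^{1/q}\int_{\mathcal B}|f|^2dw.$$
The middle factor is at most $\mathcal M_qg$ at each point of $\mathcal B$. Summing over $\mathcal B$ and using bounded overlap proves the required bound for the near part.

**The far part.** Write the profile of $T$ as $G=G_0+G_1$, where $G_0=G\,\mathbf 1_{(\cos r,1]}$. Let $T_i$ have kernel $\mathbb E\,G_i(\Xi)$.

By (7), the kernel of $T_1$ is dominated by that of $\mathcal P_{1/N}$. By Lemma 3 with $\tau=0$ and (10), the kernel of $\Delta_M$ is dominated by $p_{1/M}$. So the kernel of $T_1\Delta_M$ is dominated by that of $\mathcal P_{1/N}p_{1/M}$.

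To treat $T_0$, let $Z\sim u_{a+1/2}$ be independent of $V$, and put $\mathcal R_m=Z_{2m}^a/Z_{2m}^a(1)$. For every bounded Borel function $h$ on $[-1,1]$,
$$\int_X\mathbb E[h(AU)]\,P_m^X(\xi',\eta)\,d\varsigma(\xi')=\mathbb E[h(Z)\mathcal R_m(Z)]\,P_m^X(\xi,\eta),$$
where $A$ is formed from the pair $(\xi,\xi')$. Indeed, both sides are integrals of $h$ against finite signed measures, and they agree on every $Z_l^a$ by (12) and parity. So the kernel of $T_0\Delta_M$ is
$$\mathbb E\big[G_0(SZ+CV)\,k_Z(\xi,\eta)\big],\qquad k_Z=\sum_m\psi_M(m)\mathcal R_m(Z)P_m^X.\tag{19}$$

Let $y\in\mathcal B$ and $x\notin\mathcal B^*$. If $G_0(SZ+CV)\ne0$, then $|\theta-\theta'|\le r$ and $S(1-Z)+C(1-V)\le r^2$. Consequently
$$\theta\in I^*,\qquad1-Z\lesssim\epsilon_I^2,\qquad1-V\lesssim r^2/(r^2+C).$$
This event has probability $\lesssim r^{2\Lambda+1}/\nu(I)$. Moreover $\theta\in I^*$ forces $\xi\notin E^*$, so $\rho(\xi,\eta)\ge Kh_I$. In particular $M>1$, since $K>\pi$.

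On this event write $|Z|=\cos\phi$, with $0\le\phi\le\pi/2$ and $\phi\lesssim\epsilon_I$. For $a,\phi>0$, the Dirichlet–Mehler formula [16, (18.10.1)] reads
$$\mathcal R_m(Z)=c_a(\sin\phi)^{1-2a}\int_0^\phi\cos\big((2m+a)u\big)(\cos u-\cos\phi)^{a-1}du.$$
Here $\cos u-\cos\phi\approx\phi^2-u^2$. So $\mathcal R_m(Z)$ is the integral of $e^{im\tau}$ against a complex measure on $|\tau|\le2\phi$ that is independent of $m$ and has total variation $O(1)$. The same is true if $a=0$ or $\phi=0$, since then $\mathcal R_m(Z)=\cos2m\phi$.

Choose $K$ so large that $K\epsilon_I\ge4\phi$ always holds. Then $\Phi\ge\rho(\xi,\eta)\ge2|\tau|$ and $M\Phi\ge R^{\varepsilon_0}$. By (8), Lemma 3 with $J$ large, and (10),
$$|k_Z(\xi,\eta)|\lesssim M^{2\lambda+1}\,\mathbb E(1+M\Phi)^{-J}\lesssim R^{-2\Lambda-2}p_{1/M}(\xi,\eta).$$
Combining this with the probability bound and (7), the modulus of (19) is $\lesssim\mathbf 1_{I^*}(\theta)\,p_{1/M}(\xi,\eta)/\nu(I)$.

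The kernel of the far part is thus dominated by
$$\mathcal K(x,y)=(\mathcal P_{1/N}p_{1/M})(x,y)+\sum_I\frac{\mathbf 1_{I^*}(\theta)\mathbf 1_I(\theta')}{\nu(I)}\,p_{1/M}(\xi,\eta).$$
This kernel satisfies
$$\int\mathcal K(x,y)\,dw(y)\lesssim1,\qquad\int\mathcal K(x,y)g(x)\,dw(x)\lesssim\mathcal M_qg(y).$$
Cauchy–Schwarz gives the required bound for the far part. ∎

**Proof of (a).** Let $p>2$ with $e_p\ge1/(D+1)$. Choose $1/q$ slightly larger than $2e_p$. Then $1<q<(D+1)/2$ and $q<(p/2)'$.

By Proposition 7 and (6), any family $(T_N\Delta_M)_{N,M}$ formed from $(N,R)$-pieces has norm $\lesssim R^{D_1/(2q)}$ on $L^p(\ell^2)$. Now
$$\sum_N\langle T_Nf_N,g_N\rangle=\sum_{N,M}\big\langle T_N\Delta_M(\Delta_Mf_N),\,\Delta_Mg_N\big\rangle.$$
Applying (17) for $p$ and $p'$ gives $(*_{p,D_1/(2q)})$. Taking $\varepsilon_0$ small and $1/q$ close to $2e_p$ gives $(*_{p,\sigma})$ for every $\sigma>De_p$.

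For $e_p<1/(D+1)$, interpolate the case $e_p=1/(D+1)$ with $(*_{2,1/2})$. This gives every $\sigma>\frac12+\frac{D-1}2e_p$. Lemma 4 completes the proof of (a). ∎

When $e_p\le1/(D+1)$, the threshold in (a) is less than $1$. Otherwise it equals $De_p$. So (2) gives sufficiency in (b) for $k\ge2$, and M$(1,2)$ is trivial. Sufficiency in (c) follows from the bound on the Riesz multipliers in Section 1.

## 6. Necessity in Theorem 2

### 6.1. Failure at the critical exponent

There are $x_0\in\Omega$ and $c_0>0$ such that
$$P_n(x_0,x_0)\sim c_0n^{D-1}\qquad(n\to\infty).\tag{20}$$
At the apex $\theta=0$, we have $P_n(x,x)=Z_n^{(a,\gamma)}(1)\sim\mathrm{const}\cdot n^{2a+1}$. At a point of the rim, where $\theta=\pi/2$ and $|\xi|=1$, the standard Jacobi normalization gives
$$P_n(x,x)=\mathrm{const}\cdot(2n+\Lambda)\sum_{m=0}^n\frac{\Gamma(n+m+a+\gamma+1)\,\Gamma(n-m+\gamma+1)}{\Gamma(n+m+a+1)\,\Gamma(n-m+1)}\,Z_m^\lambda(1).$$
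By Riemann summation, this is asymptotic to a positive multiple of
$$n^{2\lambda+2\gamma+2}\int_0^1(1-u^2)^\gamma u^{2\lambda}du.$$
One of these two points satisfies (20).

**Proposition 8.** If $0\le\delta\le De_p-\frac12$, then $\sup_N\|S_N^\delta\|_{p\to p}=\infty$.

*Proof.* By duality and interpolation with $L^2$, we may assume that $p<2$ and
$$\delta=De_p-\tfrac12=\tfrac{D-1}2-\tfrac D{p'}.$$
Let $f_N=\mathcal P_{1/N}(x_0,\cdot)$. Then $\|f_N\|_1=1$, and $\|f_N\|_2^2\lesssim N^D$ by (20). So $\|f_N\|_p\lesssim N^{D/p'}$.

Choose a nonzero $0\le h\in C_c^\infty(1,2)$ and put $\check h(u)=\int h(\tau)e^{iu\tau}d\tau$. Then
$$c_1:=\int_0^\infty u^\delta\,\check h(-u)\,du=\Gamma(\delta+1)\int h(\tau)(i\tau)^{-\delta-1}d\tau\ne0.$$
For dyadic $1\le L\le N/4$, define
$$\begin{aligned}g_L&=N^{-D}L^{\delta+1}\sum_ne^{-n/N}\,\check h\big(L(n/N-1)\big)P_n(x_0,\cdot)\\&=N^{1-D}L^\delta\int h(N\tau/L)e^{-iN\tau}\,\mathcal P_{1/N-i\tau}(x_0,\cdot)\,d\tau.\end{aligned}$$
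The last integrand is supported in $J_L\cup J_{2L}$. Proposition 6 gives the first bound below, and orthogonality with (20) gives the second:
$$\|g_L\|_\infty\lesssim L^{-D/p'},\qquad\|g_L\|_2^2\lesssim N^{-D}L^{2\delta+1}=N^{-D}L^{D-2D/p'}.\tag{21}$$

Let $L$ range over $K$ distinct dyadic values, and put $\Sigma=\sum_L|g_L|$. Consider a point where $\Sigma>0$. By (21), for a small constant $c_2>0$, the terms with $L^{-D/p'}\le c_2\Sigma$ contribute at most $\Sigma/2$. Apply Cauchy–Schwarz to the other terms and sum a geometric series, using $p'>2$:
$$\Sigma^2\lesssim\Big(\sum_L|g_L|^2L^{2D/p'-D}\Big)\sum_{L^{-D/p'}>c_2\Sigma}L^{D-2D/p'}\lesssim\Sigma^{2-p'}\sum_L|g_L|^2L^{2D/p'-D}.$$
Multiplying by $\Sigma^{p'-2}$, integrating, and using (21) gives
$$\Big\|\sum_Lg_L\Big\|_{p'}\lesssim K^{1/p'}N^{-D/p'}.$$

On the other hand, for fixed $L$, (20) gives
$$\lim_{N\to\infty}\int(S_N^\delta f_N)\,g_L\,dw=c_0L^{\delta+1}\int_0^1(1-u)^\delta e^{-2u}u^{D-1}\,\check h\big(L(u-1)\big)\,du.$$
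By dominated convergence, this tends to $c_0c_1e^{-2}\ne0$ as $L\to\infty$. Choose all $K$ values of $L$ large, and then let $N\to\infty$. Hölder's inequality gives
$$K\lesssim K^{1/p'}\sup_N\|S_N^\delta\|_{p\to p}.$$
Since $K$ is arbitrary, the supremum is infinite. ∎

Proposition 8 proves necessity for the Riesz means in (c). Suppose next that $e_p\ge1/(D+1)$ and that the estimate in (a) held for some $s<De_p$. We may increase $s$ so that $\frac12<s<De_p$. The Riesz means of order $De_p-\frac12$ would then be uniformly bounded, a contradiction. This completes (c).

For $k\ge2$, the $k$th difference of $(1-n/N)_+^{k-1}$ vanishes unless $N-k<n<N$, and there it is $O(N^{1-k})$. These sequences therefore have uniformly bounded $M_k$ norms. By Proposition 8, M$(k,p)$ fails when $k-1\le De_p-\frac12$. This proves (b) for $k\ge2$.

### 6.2. The case $k=1$

If M$(1,p)$ holds, the partial sums $\sum_{n\le\ell}\operatorname{proj}_n$ are uniformly bounded on $L^p$. We transplant this bound to Euclidean space, following the method of Kenig, Stanton and Tomas [9].

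Let $\mathcal L$ be the self-adjoint operator equal to $n(n+\Lambda)$ on $\mathcal V_n$. Let $\mathsf m$ act as $m$ on $\mathcal H_m$. The operator $\mathcal L_X=\mathsf m(\mathsf m+2\lambda)$ is a second-order differential operator, elliptic in the interior of $X$ [5]. By the Jacobi differential equation,
$$\mathcal L=-t(1-t)\partial_t^2-\big(a+1-(a+\gamma+2)t\big)\partial_t+t^{-1}\mathcal L_X+2c\,t^{-1}\mathsf m$$
on each $\varphi_{n,m}\mathcal H_m$. Integration by parts shows that the same formula holds on smooth functions compactly supported in the interior of $\Omega$. Only the last term is nonlocal, and it is of first order, since $\|\mathsf mf\|_2^2\le\langle\mathcal L_Xf,f\rangle$.

Let $d'=\dim\Omega\ge2$. Choose coordinates centered at an interior point, in which the principal part of $\mathcal L$ at that point is $-\Delta$. For $f\in C_c^\infty(\mathbb R^{d'})$ and large $N$, put $f^{(N)}=c_3N^{d'/2}f(N\cdot)$, with $c_3$ chosen so that $\|f^{(N)}\|_{L^2(w)}\to\|f\|_2$. Then
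$$\big\|N^{-2}\mathcal Lf^{(N)}-(-\Delta f)^{(N)}\big\|_2\to0,$$
because the nonlocal term contributes only $O(1/N)$.

For nonreal $z$, the space $(-\Delta-z)C_c^\infty$ is dense in $L^2(\mathbb R^{d'})$, and all the resolvents have norm at most $1/|\operatorname{Im}z|$. It follows that
$$\big\langle(N^{-2}\mathcal L-z)^{-1}f^{(N)},f^{(N)}\big\rangle\to\big\langle(-\Delta-z)^{-1}f,f\big\rangle.$$
So the corresponding spectral measures converge weakly. The limit has no atoms. By polarization,
$$\big\langle\mathbf 1_{[0,1]}(N^{-2}\mathcal L)f^{(N)},g^{(N)}\big\rangle\to\big\langle\mathbf 1_{[0,1]}(-\Delta)f,g\big\rangle.$$

The operators on the left are partial sums, and $\|f^{(N)}\|_p\|g^{(N)}\|_{p'}\to\|f\|_p\|g\|_{p'}$. Thus the characteristic function of the unit ball is a Fourier multiplier on $L^p(\mathbb R^{d'})$. Since $d'\ge2$, Fefferman's theorem [7] forces $p=2$. This completes the proof of Theorem 2. ∎

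## References

1. A. Bonami and J.-L. Clerc, *Sommes de Cesàro et multiplicateurs des développements en harmoniques sphériques*, Trans. Amer. Math. Soc. 183 (1973).
2. M. Christ, *On almost everywhere convergence of Bochner–Riesz means in higher dimensions*, Proc. Amer. Math. Soc. 95 (1985).
3. F. Dai and Y. Xu, *Maximal function and multiplier theorem for weighted space on the unit sphere*, J. Funct. Anal. 249 (2007).
4. F. Dai and Y. Xu, *Boundedness of projection operators and Cesàro means in weighted $L^p$ space on the unit sphere*, Trans. Amer. Math. Soc. 361 (2009).
5. C. F. Dunkl and Y. Xu, *Orthogonal Polynomials of Several Variables*, 2nd ed., Cambridge University Press, 2014.
6. X. T. Duong, E. M. Ouhabaz and A. Sikora, *Plancherel-type estimates and sharp spectral multipliers*, J. Funct. Anal. 196 (2002).
7. C. Fefferman, *The multiplier problem for the ball*, Ann. of Math. 94 (1971).
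8. D. Hanrahan and D. Kosz, *Sharp estimates for Jacobi heat kernels in conic domains*, arXiv:2210.14590.
9. C. Kenig, R. Stanton and P. Tomas, *Divergence of eigenfunction expansions*, J. Funct. Anal. 46 (1982).
10. C. D. Sogge, *Oscillatory integrals and spherical harmonics*, Duke Math. J. 53 (1986).
11. E. M. Stein, *Topics in Harmonic Analysis Related to the Littlewood–Paley Theory*, Princeton University Press, 1970.
12. P. Tomas, *A restriction theorem for the Fourier transform*, Bull. Amer. Math. Soc. 81 (1975).
13. Y. Xu, *An integral identity with applications in orthogonal polynomials*, arXiv:1405.2812.
14. Y. Xu, *Orthogonal polynomials and Fourier orthogonal series on a cone*, J. Fourier Anal. Appl. 26 (2020); arXiv:1905.07587.
15. Y. Xu, *Maximal functions and multiplier theorem for Fourier orthogonal series*, arXiv:2112.02635.
16. *NIST Digital Library of Mathematical Functions*, Chapter 18.
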